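\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\bf Packing faithful spanning trees in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\small\noindent{\bf Abstract:} A spanning tree of a locally finite graph $G$ is faithful if its ends correspond exactly to those of $G$. We prove that every $2k$-edge-connected locally finite graph with at most countably many ends has $k$ edge-disjoint faithful spanning trees. This extends the finite theorem of Tutte and Nash-Williams, and answers a question of Lehner, who had obtained $k-1$ trees. As an application, every $2k$-edge-connected graph, of any cardinality, with fewer than $2^{\aleph_0}$ edge-ends has $k$ edge-disjoint spanning trees. For $k\geq2$, neither the connectivity nor the bound on the number of ends can be relaxed.
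\end{minipage}
\end{center}

\section{Introduction}

Our graphs may have parallel edges but no loops; loops created by a contraction are deleted. Except in Section 6 they are \emph{locally finite}, so each vertex is incident with finitely many edges. Throughout, $k$ is a positive integer. Undefined terms can be found in Diestel \cite{Di}.

An \emph{end} of $G$ is an equivalence class of rays, two rays being equivalent when no finite vertex set separates their tails. For $X\subseteq V(G)$, let $d_G(X)$ be the number of edges with exactly one endvertex in $X$. We call $X$ a \emph{region} if $X\neq\emptyset$ and $d_G(X)$ is finite. An end \emph{lies in} a region $X$ if its rays have tails in $X$.

Suppose that $G$ is connected. Then some end lies in every infinite region. Hence an infinite $G$ has exactly one end if and only if every infinite region has finite complement. The set of ends lying in a region is open and closed in the end space $\varOmega(G)$, and these sets form a basis. The space $\varOmega(G)$ is compact and metrizable \cite{Di}, so it has either countably many or $2^{\aleph_0}$ points.

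Tutte \cite{Tu} and Nash-Williams \cite{Na61} characterized the finite graphs with $k$ edge-disjoint spanning trees. Their theorem shows that edge-connectivity $2k$ is sufficient. Nash-Williams (see \cite{Na67}) conjectured that the characterization holds for countable graphs, and Oxley \cite{Ox} disproved this. Aharoni and Thomassen \cite{AhTh} then constructed locally finite graphs of arbitrarily high edge-connectivity without two edge-disjoint spanning trees. The theorem does survive for topological spanning trees, which may be connected through the ends only (see \cite{Di}).

The graphs of Aharoni and Thomassen have $2^{\aleph_0}$ ends. Lehner \cite{Le} proved that a $2k$-edge-connected locally finite graph with countably many ends has $k-1$ edge-disjoint faithful spanning trees. He raised the question whether it has $k$ of them. To our knowledge this has remained open, even for one-ended graphs and without the requirement of faithfulness. Related results are the orientation theorem of Assem, Koloschin and Pitz \cite{AsKoPi} for the same class of graphs, and the work of Monteiro \cite{Mo} on independent faithful spanning trees.

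In this paper we answer Lehner's question affirmatively. We use the method by which Li \cite{Li} built faithful subgraphs in order to find Hamiltonian circles. It has two steps. First, deleting a finite set from a well-connected graph leaves only finitely many well-connected classes \cite[Lemma 5.3]{Li}. Second, a subgraph grown in finite layers is faithful provided that each layer links up the attachments of what remains \cite[Lemma 5.5]{Li}. We grow $k$ trees in this way and let them take turns in doing the linking. The new ingredient is a finite result, Lemma \ref{LeBypass}, which allows one prescribed tree to do the linking while no edge-connectivity is spent. It takes the place of Lehner's theorem that a link can be found in the union of \emph{two} trees, which is where he loses a tree. The reduction to an isolated end follows \cite{Le}.

Section 2 contains further definitions and the main result. Section 3 collects the facts on faithful subgraphs that we need, and Section 4 proves the main result. In Sections 5 and 6 we apply it to $2k$-edge-connected graphs, first locally finite and then arbitrary.

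\section{Main Result}

As in \cite{Li}, a subgraph $F$ of $G$ is \emph{faithful} if each end of $G$ contains a ray of $F$, and rays of $F$ that are equivalent in $G$ are also equivalent in $F$.

For a partition $\mathcal{P}$ of a set $X\subseteq V(G)$, let $c(\mathcal{P})$ be the number of edges joining different parts. A non-empty set $X$ is \emph{packable} if
$$c(\mathcal{P})\geq k(|\mathcal{P}|-1)$$
for every partition $\mathcal{P}$ of $X$ into finitely many parts. The graph $G$ is packable if $V(G)$ is. Packable graphs are connected, and they remain packable when disjoint vertex sets are contracted. The finite theorem reads as follows.

\begin{theorem}[Tutte \cite{Tu}, Nash-Williams \cite{Na61}]\label{ThTuNa}
A finite graph has $k$ edge-disjoint spanning trees if and only if it is packable.
\end{theorem}

We say that $G$ is \emph{$2k$-edge-connected outside} a set $K\subseteq V(G)$ if $d_G(X)\geq2k$ for all non-empty $X\subseteq V(G)\setminus K$. Our main result extends Theorem \ref{ThTuNa}.

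\begin{theorem}\label{ThMain}
Let $G$ be a connected locally finite graph with at most countably many ends, which is $2k$-edge-connected outside some finite set. Then the following statements are equivalent:\\
(1) $G$ has $k$ edge-disjoint faithful spanning trees.\\
(2) $G$ has $k$ edge-disjoint spanning trees.\\
(3) $G$ is packable.
\end{theorem}

The proof is given in Section 4. The hypothesis on the ends is necessary by \cite{AhTh}. The hypothesis on the connectivity cannot be omitted either, as the following example in the spirit of \cite{Ox} shows for $k=2$.

Take two disjoint rays, double their edges, and for each $i$ join their $i$-th vertices by a new path of length two. This graph has one end. It is packable: if $c(\mathcal{P})$ is finite, then only one part is infinite, and in each other part some vertex has both of its forward edges leaving the part. (Here forward means along the rays, or away from a vertex of degree two.) In two edge-disjoint spanning trees, every vertex of degree two would be a leaf of both. So neither tree could join the two rays.

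\section{Properties of faithful subgraphs}

It is convenient to express faithfulness by cuts. A spanning subgraph $F$ of $G$ is \emph{full} if it is connected and $d_G(X)$ is finite whenever $d_F(X)$ is finite. The next lemma is standard; compare \cite{DiKu,Le}.

\begin{lemma}\label{LeFull}
A full subgraph $F$ of $G$ is faithful, and it contains a faithful spanning tree of $G$.
\end{lemma}

\begin{proof}
Let $R$ be a ray of $G$. By the Star-Comb Lemma \cite{Di}, $F$ contains a comb with all teeth on $R$, and its spine is equivalent to $R$ in $G$. Now let $R_1,R_2$ be rays of $F$ with tails in different components of $F-S$, where $S$ is finite. Let $X$ be the vertex set of the first of these components. Then $d_F(X)$ is finite, hence so is $d_G(X)$. Thus $R_1,R_2$ are not equivalent in $G$, and $F$ is faithful.

The countable connected graph $F$ has a normal spanning tree \cite{Ju}, which is faithful to $F$ (see \cite{Di}). Faithfulness is transitive \cite[Lemma 4.1]{Li}, so this tree is faithful to $G$.
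\end{proof}

We call a graph \emph{good} if it has $k$ edge-disjoint full subgraphs. A region $X$ is good if $G[X]$ is good. Single vertices are good, and by Theorem \ref{ThTuNa} so are all finite packable graphs. For a partition $\mathcal{X}$ of $V(G)$, we write $G/\mathcal{X}$ for the graph obtained by contracting every part.

\begin{lemma}\label{LeContract}
Let $\mathcal{X}$ be a partition of $V(G)$ into good regions, possibly infinitely many. If $G/\mathcal{X}$ is good, then $G$ is good.
\end{lemma}

\begin{proof}
For $i=1,\ldots,k$, let $F_i$ consist of the edges of the $i$-th full subgraph of $G/\mathcal{X}$ and of the $i$-th full subgraph of each $G[X]$, $X\in\mathcal{X}$. The $F_i$ are edge-disjoint, connected and spanning.

Suppose that $d_{F_i}(A)$ is finite. Since each $F_i[X]$ is connected, only finitely many $X\in\mathcal{X}$ meet both $A$ and its complement. Since $F_i[X]$ is full in $G[X]$, each such $X$ contains only finitely many edges of $G$ that leave $A$. Let $A'$ be the union of $A$ and these regions. The cuts of $A$ and $A'$ differ in finitely many edges. The cut of $A'$ is a cut of $G/\mathcal{X}$ with finitely many edges in $F_i$, so it is finite. Hence $d_G(A)$ is finite.
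\end{proof}

Let $Z_G(X)$ be the set of vertices of $X$ with a neighbor outside $X$. If $G$ is $2k$-edge-connected outside a finite set $K$ and $X$ is a region, then $G[X]$ is $2k$-edge-connected outside the finite set $(K\cap X)\cup Z_G(X)$. Contracting disjoint regions also preserves the property of being $2k$-edge-connected outside a finite set.

The following is our version of \cite[Lemma 5.3]{Li}. A related partition theorem is due to Thomassen \cite{Th}.

\begin{lemma}\label{LeClasses}
If $G$ is $2k$-edge-connected outside a finite set $K$, then every region $X$ has a partition into finitely many packable regions.
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be a partition of $X$ into finitely many regions. At most $|K|$ parts meet $K$, so
$$2c(\mathcal{P})+d_G(X)=\sum_{P\in\mathcal{P}}d_G(P)\geq2k(|\mathcal{P}|-|K|).$$
Thus the integer $k|\mathcal{P}|-c(\mathcal{P})$ is bounded above. Choose $\mathcal{P}$ to maximize it. If a part $P$ had a finite partition $\mathcal{Q}$ with $c(\mathcal{Q})<k(|\mathcal{Q}|-1)$, then the parts of $\mathcal{Q}$ would be regions, and replacing $P$ by them would give a larger value.
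\end{proof}

\section{Proof of Theorem \ref{ThMain}}

\subsection{Avoiding a vertex in a finite graph}

We need the Matroid Union Theorem of Edmonds and Nash-Williams.

\begin{lemma}[see {\cite[Chapter 42]{Sc}}]\label{LeUnion}
Let $M_1,\ldots,M_k$ be matroids on a finite set $E$, with rank functions $r_1,\ldots,r_k$. The sets $I_1\cup\cdots\cup I_k$ with $I_i$ independent in $M_i$ are the independent sets of a matroid, in which $J\subseteq E$ has rank
$$\min_{F\subseteq J}\Big(|J\setminus F|+\sum_{i=1}^kr_i(F)\Big).$$
In particular, $J$ is independent if and only if $|F|\leq\sum_ir_i(F)$ for all $F\subseteq J$.
\end{lemma}

In the next lemma, $x$ will later represent the part of an infinite graph that has not yet been treated. The point is that the bound in (2) does not depend on the size of $Q$. Orientations are used here as in the pebble algorithms for sparse graphs \cite{LeSt}. We identify trees with their edge sets.

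\begin{lemma}\label{LeBypass}
Let $Q$ be a finite packable graph, $x\in V(Q)$ and $H=Q-x$. Let $K\subseteq V(H)$ be non-empty. Suppose that
$$d_Q(S)\geq2k\quad\mbox{and}\quad d_H(S)\geq2$$
for all non-empty $S\subseteq V(H)\setminus K$. Then one of the following holds:\\
(1) $Q$ has edge-disjoint spanning trees $T_1,\ldots,T_k$ such that $K$ lies in one component of $T_1-x$;\\
(2) there is a set $R\subseteq V(H)$ with $d_H(R)\leq k|K|$ such that both $H[R]$ and $H-R$ contain a path from $K$ to a neighbor of $x$.
\end{lemma}

\begin{proof}
Put $E=E(Q)$ and $n=|V(H)|$, and call the edges at $x$ \emph{root edges}. By Theorem \ref{ThTuNa} there are edge-disjoint spanning trees $T_1,\ldots,T_k$ of $Q$. Choose them so that the set $B$ of root edges in $T_1$ is as small as possible.

\medskip\noindent\emph{Step 1: contracting the spare edges.}
Let $M$ be the cycle matroid of $Q$, with rank function $r$. Let $M'$, with rank function $r'$, arise from $M$ by making every root edge outside $B$ a loop. The union of $M'$ and $k-1$ copies of $M$ has rank $kn$. Each of its bases consists of $k$ edge-disjoint spanning trees, the first of which has all its root edges in $B$. By the choice of $B$, every base contains $B$. So $E\setminus B$ has rank $kn-|B|$ in the union, and Lemma \ref{LeUnion} gives a set $F\subseteq E\setminus B$ with
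$$kn=|E\setminus F|+r'(F)+(k-1)r(F).$$
On the other hand,
$$kn=\sum_{i=1}^k|T_i\setminus F|+|T_1\cap F|+\sum_{i=2}^k|T_i\cap F|.$$
Comparing the two expressions term by term, we obtain:\\
(a) every edge outside $F$ belongs to some $T_i$;\\
(b) $T_1\cap F$ is a maximal forest in $F\cap E(H)$;\\
(c) $T_i\cap F$ is a maximal forest in $F$ for each $i\geq2$.

The vertex sets of the components of $(V(H),F\cap E(H))$ will be called \emph{classes}. A class is \emph{anchored} if an edge of $F$ joins it to $x$, and \emph{free} otherwise. By (b), the components of $T_1\cap F$ are the classes and $\{x\}$. By (c), for $i\geq2$ the components of $T_i\cap F$ are the free classes and the union of $\{x\}$ with all anchored classes. By (a), no edge outside $F$ has both endvertices in one class.

Let $Q^*$ arise from $Q-F$ by contracting each class. Let $Q^{**}$ arise from $Q^*$ by identifying all anchored classes with $x$. Then $T_1\setminus F$ is a spanning tree of $Q^*$, and $T_i\setminus F$ is a spanning tree of $Q^{**}$ for $i\geq2$. Orient each of these $k$ trees towards $x$. By (a), this gives an orientation $D$ of $Q^*$. In $D$, free classes have out-degree $k$, anchored classes have out-degree $1$, and $x$ has out-degree $0$. Every class has a directed path to $x$.

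Let $C$ be a class disjoint from $K$. If $C$ is free, then its degree in $Q^*$ is $d_Q(C)\geq2k$. If $C$ is anchored, then its degree in $Q^*$ is at least $d_H(C)\geq2$. Consequently
\begin{equation}\label{EqFlux}
d_D^+(C)\leq d_D^-(C)\quad\mbox{for every class $C$ disjoint from $K$.}
\end{equation}

\medskip\noindent\emph{Step 2: finding a small cut.}
Choose a strong component $\mathcal{Z}_0$ of $D-x$ that is reachable from a class meeting $K$ and sends no arc to another strong component of $D-x$.

Suppose that some class $C$ meeting $K$ cannot reach $\mathcal{Z}_0$. Let $\mathcal{R}$ be the set of classes reachable from $C$, let $R$ be their union, and let $\mathcal{W}$ be the set of the other classes. No arc enters $\mathcal{W}$ from outside. So the number of arcs leaving $\mathcal{W}$ equals
$$\sum_{W\in\mathcal{W}}\big(d^+_D(W)-d^-_D(W)\big),$$
which is at most $k|K|$ by (\ref{EqFlux}). Every edge of $H$ between different classes is an arc of $D$. Hence $d_H(R)\leq k|K|$.

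A directed path from $C$ to $x$ has all its classes in $\mathcal{R}$. There is also a directed path to $x$ that starts in a class meeting $K$ and passes through $\mathcal{Z}_0$. Each class on it can reach $\mathcal{Z}_0$, and so belongs to $\mathcal{W}$. As the classes are connected in $H$, statement (2) holds.

\medskip\noindent\emph{Step 3: rebuilding the trees.}
We may now assume that every class meeting $K$ can reach $\mathcal{Z}_0$. For each strong component $\mathcal{Z}$ of $D-x$, choose an arc $f_{\mathcal{Z}}$ leaving $\mathcal{Z}$. If $\mathcal{Z}\neq\mathcal{Z}_0$ and $\mathcal{Z}$ can reach $\mathcal{Z}_0$, we choose it so that its head can reach $\mathcal{Z}_0$ as well.

Fix $\mathcal{Z}$, and let $E_{\mathcal{Z}}$ be the set of arcs with tail in $\mathcal{Z}$. For $\mathcal{S}\subseteq\mathcal{Z}$, let $u(\mathcal{S})$ be the number of free classes in $\mathcal{S}$. The number of arcs with tail in $\mathcal{S}$ is then $|\mathcal{S}|+(k-1)u(\mathcal{S})$. Let $Q_{\mathcal{Z}}$ be the graph with edge set $E_{\mathcal{Z}}$ in which $x$, the anchored classes and all classes outside $\mathcal{Z}$ are identified to one vertex $z$. In this auxiliary graph we keep loops.

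We claim that $E_{\mathcal{Z}}\setminus\{f_{\mathcal{Z}}\}$ can be partitioned into a spanning tree $I_1^{\mathcal{Z}}$ of $Q^*[\mathcal{Z}]$ and $k-1$ spanning trees $I_2^{\mathcal{Z}},\ldots,I_k^{\mathcal{Z}}$ of $Q_{\mathcal{Z}}$.

Let $r_1$ be the rank function of the cycle matroid of $Q^*[\mathcal{Z}]$, with the arcs leaving $\mathcal{Z}$ added as loops. Let $r_2$ be the rank function of the cycle matroid of $Q_{\mathcal{Z}}$. The set $E_{\mathcal{Z}}\setminus\{f_{\mathcal{Z}}\}$ has $|\mathcal{Z}|-1+(k-1)u(\mathcal{Z})$ elements, exactly as many as the required trees have together. By Lemma \ref{LeUnion}, it is therefore enough to prove
\begin{equation}\label{EqRank}
|J|\leq r_1(J)+(k-1)r_2(J)\quad\mbox{for all }J\subseteq E_{\mathcal{Z}}\setminus\{f_{\mathcal{Z}}\}.
\end{equation}
Consider the components of the graph formed on $\mathcal{Z}$ by the arcs of $J$ that do not leave $\mathcal{Z}$. Group the arcs of $J$ according to the component containing their tail. Both $r_1$ and $r_2$ are additive over the groups, because in $Q_{\mathcal{Z}}$ different groups share at most the vertex $z$. So we may assume that $J$ is a single group, belonging to a component with vertex set $\mathcal{S}$. Then $r_1(J)=|\mathcal{S}|-1$.

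Suppose first that all classes in $\mathcal{S}$ are free and no arc of $J$ leaves $\mathcal{Z}$. Then $r_2(J)=|\mathcal{S}|-1$. Each $T_i$ meets $J$ in a forest on $\mathcal{S}$, so $|J|\leq k(|\mathcal{S}|-1)$, as required.

In the remaining case $r_2(J)=u(\mathcal{S})$. Some arc with tail in $\mathcal{S}$ is missing from $J$. Indeed, if $\mathcal{S}=\mathcal{Z}$, then $f_{\mathcal{Z}}$ is such an arc; otherwise strong connectivity gives an arc from $\mathcal{S}$ to $\mathcal{Z}\setminus\mathcal{S}$. Thus $|J|\leq|\mathcal{S}|-1+(k-1)u(\mathcal{S})$. This proves (\ref{EqRank}) and the claim.

Now define
$$T_1'=(T_1\cap F)\cup\bigcup_{\mathcal{Z}}\big(I_1^{\mathcal{Z}}\cup\{f_{\mathcal{Z}}\}\big),\qquad
T_i'=(T_i\cap F)\cup\bigcup_{\mathcal{Z}}I_i^{\mathcal{Z}}\quad(i\geq2).$$
These sets are disjoint and contain $kn$ edges in total. Order the strong components so that all arcs between them go forward. In each $T_i'$, every vertex belonging to a class in $\mathcal{Z}$ is joined to $x$ or to a vertex of a later strong component. Hence each $T_i'$ is connected and spanning, and by the edge count it is a tree.

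In $T_1'-x$, the union of the classes of each strong component is connected. Starting from a class that meets $K$ and following the arcs $f_{\mathcal{Z}}$, we arrive in $\mathcal{Z}_0$ without visiting $x$. So (1) holds for $T_1',\ldots,T_k'$.
\end{proof}

\subsection{From finite graphs to graphs with one end}

In this subsection $G$ is a packable graph with exactly one end, and it is $2k$-edge-connected outside a finite set. We first construct a single layer.

\begin{lemma}\label{LeLayer}
For every finite $A\subseteq V(G)$ there is a packable set $X\subseteq V(G)\setminus A$ with finite complement that has the following property. The graph $G/X$, obtained by contracting $X$ to a vertex $x$, has edge-disjoint spanning trees $T_1,\ldots,T_k$ such that $A$ lies in one component of $T_1-x$.
\end{lemma}

\begin{proof}
Let $K\supseteq A$ be a finite non-empty set outside which $G$ is $2k$-edge-connected. Write $V(G)\setminus K=\{v_1,v_2,\ldots\}$. By Menger's Theorem there are two edge-disjoint paths from each $v_j$ to $K$. Let $L_n$ consist of $K$ and the vertices of the paths chosen for $v_1,\ldots,v_n$.

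Every non-empty $S\subseteq L_n\setminus K$ sends at least two edges to $L_n\setminus S$. Indeed, either $S$ contains some $v_j$ with $j\leq n$, or it meets a chosen path whose two endvertices are outside $S$.

By Lemma \ref{LeClasses}, $V(G)\setminus L_n$ contains an infinite packable region. Its complement is finite, since $G$ has one end. Let $X_n$ be a maximal packable set that is disjoint from $L_n$ and has finite complement. Put $Q_n=G/X_n$ and $H_n=G-X_n$.

We check the hypotheses of Lemma \ref{LeBypass}. The graph $Q_n$ is finite and packable. Let $S\subseteq V(H_n)\setminus K$ be non-empty. Then $d_{Q_n}(S)=d_G(S)\geq2k$. Suppose that $d_{H_n}(S)\leq1$. By the property of $L_n$, applied to $S\cap L_n$, the set $S$ is disjoint from $L_n$.

Consider a finite partition of $X_n\cup S$, with $q$ parts that meet $X_n$ and $p$ parts contained in $S$. At least $k(q-1)$ edges inside $X_n$ join different parts. Each of the other $p$ parts is left by at least $2k$ edges of $G$, and at most one of all these edges leaves $X_n\cup S$. So at least $\lceil(2kp-1)/2\rceil=kp$ further edges join different parts. Thus $X_n\cup S$ is packable, contrary to the choice of $X_n$. Hence $d_{H_n}(S)\geq2$.

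If statement (1) of Lemma \ref{LeBypass} holds for some $Q_n$, we are done. Otherwise statement (2) holds for every $n$, with a set $R_n$. Pass to a subsequence along which each vertex of $G$ is eventually always in $R_n$ or eventually never in $R_n$. Let $R$ be the set of vertices of the first kind.

Any finitely many edges leaving $R$ are edges of $H_n$ leaving $R_n$, for all large $n$ in the subsequence. Therefore $d_G(R)\leq k|K|$. As $G$ has one end, one of $R$ and $V(G)\setminus R$ is finite. Call it $R'$, and let $R_n'$ be the corresponding one of $R_n$ and $V(H_n)\setminus R_n$.

For large $n$ in the subsequence, the finite set $K\cup R'\cup N_G(R')$ is contained in $L_n$ and meets $R_n'$ exactly in $R'$. A path of $H_n[R_n']$ that starts in $K$ then stays in $R'$. But no vertex of $R'$ has a neighbor in $X_n$. This contradicts (2).
\end{proof}

\begin{lemma}\label{LeOneEnd}
The graph $G$ is good.
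\end{lemma}

\begin{proof}
Write $V(G)=\{w_0,w_1,\ldots\}$ and put $X_0=V(G)$. Suppose that a packable set $X_n$ with finite complement has been defined. Then $G[X_n]$ satisfies the assumptions of this subsection. Apply Lemma \ref{LeLayer} to it, with
$$A_n=Z_G(X_n)\cup(\{w_n\}\cap X_n).$$
We obtain a packable set $X_{n+1}\subseteq X_n\setminus A_n$ with finite complement, and edge-disjoint spanning trees $T_1^n,\ldots,T_k^n$ of $G[X_n]/X_{n+1}$. We number the trees so that, for the index $i\equiv n\pmod k$, the set $A_n$ is connected in $T_i^n$ without using the contracted vertex. Note that $\bigcap_nX_n=\emptyset$.

Let $F_i$ be the spanning subgraph of $G$ with edge set $\bigcup_nT_i^n$. The subgraphs $F_1,\ldots,F_k$ are edge-disjoint. We show that $F_i[X_n]$ is connected for all $i$ and $n$.

Given two vertices of $X_n$, choose $m>n$ with $m\equiv i\pmod k$ such that neither of them is in $X_m$. By following the trees $T_i^n,\ldots,T_i^{m-1}$, we can join each of them to $X_m$ by a path in $F_i[X_n]$. These paths enter $X_m$ in $Z_G(X_m)\subseteq A_m$. The set $A_m$ lies in one component of $F_i[X_m\setminus X_{m+1}]$. So the two vertices are joined in $F_i[X_n]$.

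In particular $F_i$ is connected. If $d_G(Y)$ is infinite, then both $Y$ and its complement are infinite, and so both meet every $X_n$. Hence every $F_i[X_n]$ contains an edge leaving $Y$. Since $\bigcap_nX_n=\emptyset$, there are infinitely many such edges. Thus $F_i$ is full.
\end{proof}

\subsection{From one end to countably many ends}

We can now prove Theorem \ref{ThMain}.

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Assume (3). By Lemma \ref{LeFull} it suffices to show that $G$ is good.

Call an end \emph{tame} if it lies in a region $Y$ such that every packable region contained in $Y$ is good. The tame ends form an open subset of $\varOmega(G)$.

\medskip\noindent\emph{Claim. Let $X$ be a region in which only tame ends lie. Then $X$ has a partition into finitely many good regions. If $X$ is packable, then $X$ is good.}

\medskip
By compactness, finitely many regions $Y_1,\ldots,Y_m$ as in the definition of tameness cover the ends lying in $X$. The set $X\setminus\bigcup_jY_j$ is left by finitely many edges and no end lies in it, so it is finite. We split it into single vertices. Each non-empty set $(X\cap Y_j)\setminus(Y_1\cup\cdots\cup Y_{j-1})$ is a region. By Lemma \ref{LeClasses} it splits into finitely many packable regions, and these are good by the choice of $Y_j$. This gives the required partition $\mathcal{X}$. If $X$ is packable, then $G[X]/\mathcal{X}$ is finite and packable, and $X$ is good by Lemma \ref{LeContract}. The claim is proved.

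\medskip
By the claim, it remains to show that all ends are tame. Suppose not. The ends that are not tame form a non-empty countable compact metrizable space, which has an isolated point $\alpha$. Let $Y$ be a region in which $\alpha$ lies and in which all other ends are tame. We show that every packable region $X\subseteq Y$ is good. This means that $\alpha$ is tame, a contradiction.

If $\alpha$ does not lie in $X$, then $X$ is good by the claim. So assume that $\alpha$ lies in $X$. Let $S_1\subseteq S_2\subseteq\cdots$ be finite sets with union $V(G)$. Let $C_n$ be the vertex set of the component of $G-S_n$ that contains tails of the rays in $\alpha$. Put $X_0=X$ and $X_n=X\cap C_n$ for $n\geq1$.

Each non-empty set $X_n\setminus X_{n+1}$ is a region in which only tame ends lie. By the claim it has a finite partition into good regions. Together these partitions form a partition $\mathcal{X}$ of $X$. The graph $G^*=G[X]/\mathcal{X}$ is infinite, locally finite, packable, and $2k$-edge-connected outside a finite set.

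Moreover, $G^*$ has exactly one end. To see this, consider a finite cut of $G^*$. Its two sides correspond to two regions of $G$ that partition $X$. The end $\alpha$ lies in one of them, say $U$. Once $S_n$ contains the endvertices of all edges leaving $U$, we have $C_n\subseteq U$. So the other region is contained in $X\setminus X_n$, and it corresponds to finitely many vertices of $G^*$.

By Lemma \ref{LeOneEnd}, $G^*$ is good. By Lemma \ref{LeContract}, $X$ is good.
\end{proof}

\section{Edge-connectivity of locally finite graphs}

For finite graphs, edge-connectivity $2k$ can be characterized by spanning trees.

\begin{theorem}[Catlin, Lai and Shao \cite{CaLaSh}]
A finite graph $G$ on at least two vertices is $2k$-edge-connected if and only if $G-F$ has $k$ edge-disjoint spanning trees for every set $F$ of at most $k$ edges.
\end{theorem}

Our main result extends this to infinite graphs. The case $F=\emptyset$ answers Lehner's question.

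\begin{theorem}\label{ThLehner}
Let $G$ be an infinite connected locally finite graph with at most countably many ends. Then $G$ is $2k$-edge-connected if and only if, for every set $F$ of at most $k$ edges, $G$ has $k$ edge-disjoint faithful spanning trees that avoid $F$.
\end{theorem}

\begin{proof}
Let $G$ be $2k$-edge-connected and $|F|\leq k$. A partition of $V(G)$ into $p\geq2$ parts is crossed by at least $kp$ edges of $G$, and so by at least $k(p-1)$ edges of $G-F$. Thus $G-F$ is packable.

In particular $G-F$ is connected, and hence full in $G$. By Lemma \ref{LeFull} it is faithful, so it has at most countably many ends. It is $2k$-edge-connected outside any non-empty finite set that contains the endvertices of the edges in $F$. By Theorem \ref{ThMain} it has $k$ edge-disjoint faithful spanning trees. By transitivity these are faithful to $G$.

Conversely, suppose that some cut has fewer than $2k$ edges. Deleting at most $k$ of them leaves fewer than $k$, and then there are no $k$ edge-disjoint spanning trees.
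\end{proof}

For $k\geq2$, edge-connectivity $2k-1$ does not guarantee $k$ edge-disjoint spanning trees, even in graphs with one end. The graph $K_{2k-1,2k-1}$ has too few edges to contain $k$ such trees. We may attach to one of its vertices a ray whose edges have multiplicity $2k-1$.

\section{Graphs that are not locally finite}

We now allow vertices of infinite degree and graphs of any cardinality. Two rays belong to the same \emph{edge-end} if no finite set of edges separates their tails. A graph has at most as many edge-ends as ends, and for locally finite graphs the two notions agree. A \emph{bond} is a minimal non-empty cut.

\begin{theorem}[Laviolette \cite{La}]\label{ThLa}
The edge set of every graph $G$ can be partitioned into countable connected subgraphs such that every finite bond of each of these subgraphs is a bond of $G$.
\end{theorem}

We use this for $2$-edge-connected graphs, where parallel edges cause no difficulty. One may first subdivide every edge. The two halves of an edge then fall into the same subgraph, since a single half would be a bond of its subgraph.

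\begin{theorem}\label{ThGeneral}
Every $2k$-edge-connected graph with fewer than $2^{\aleph_0}$ edge-ends has $k$ edge-disjoint spanning trees.
\end{theorem}

\begin{proof}
Suppose first that $G$ has countably many vertices and edges. We pass to a locally finite graph by expanding vertices into rays, a familiar device (compare \cite{Th}). Replace each vertex $v$ of infinite degree by a ray $R_v$ whose edges have multiplicity $2k$, and attach the edges at $v$ to distinct vertices of $R_v$. The resulting graph $G'$ is locally finite. It is $2k$-edge-connected, because each of its cuts either splits some $R_v$ or is a cut of $G$.

Only countably many ends of $G'$ contain a ray $R_v$. From every other end choose a ray $P$. It meets each $R_v$ in finitely many vertices. Its image in $G$ is therefore an infinite walk that visits each vertex finitely often, and this walk contains a ray $P^*$.

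Two different chosen rays $P_1,P_2$ have tails on opposite sides of a finite cut of $G'$. This cut splits only finitely many of the $R_v$, and each of those has all but finitely many vertices on one side. By moving finitely many vertices we obtain a finite cut that splits no $R_v$ and still separates tails of $P_1$ and $P_2$. It is a finite cut of $G$ that separates tails of $P_1^*$ and $P_2^*$. So $P_1^*$ and $P_2^*$ belong to different edge-ends.

Hence $G'$ has fewer than $2^{\aleph_0}$ ends, and thus at most countably many. By Theorem \ref{ThLehner}, or Theorem \ref{ThTuNa} if $G'$ is finite, it has $k$ edge-disjoint spanning trees. Contracting the rays $R_v$ turns them into edge-disjoint connected spanning subgraphs of $G$, and these contain the required trees.

For an arbitrary $G$, take a partition as in Theorem \ref{ThLa}, and let $L$ be one of its subgraphs. Every finite bond of $L$ has at least $2k$ edges, so $L$ is $2k$-edge-connected. Two rays in different edge-ends of $L$ have tails on opposite sides of a finite bond of $L$. This is also a bond of $G$, and it separates the two tails in $G$. So $L$ has fewer than $2^{\aleph_0}$ edge-ends.

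By the countable case, $L$ has edge-disjoint spanning trees $T_1^L,\ldots,T_k^L$. The subgraphs $\bigcup_LT_i^L$, $i=1,\ldots,k$, are edge-disjoint. Each of them joins the two endvertices of every edge of $G$, so it is connected and spanning, and it contains a spanning tree of $G$.
\end{proof}

The graphs of Aharoni and Thomassen \cite{AhTh} have exactly $2^{\aleph_0}$ edge-ends. Thus for $k\geq2$ the bound in Theorem \ref{ThGeneral} is best possible.

\end{document}
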